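\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\JW}{{}^{J}W}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Rational generating series for pattern avoidance in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the elements of a finitely generated Coxeter group that avoid a
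finite list of patterns, in the sense of Billey--Postnikov and Billey--Braden,
and prove that their generating series by Coxeter length is always rational.
More generally, we obtain a rational series for every set that has a
first-order definition in the Coxeter complex, and we show that the elementary
theory of the weak order is decidable.  The reduced words of such a set form a
regular language when the group has no irreducible affine parabolic subgroup of
rank at least three, but not in general.  The proofs combine lattice point
enumeration along the affine flats of the group with a right-angled encoding
away from them.
\end{abstract}


\maketitle

\bigskip
\section{Introduction}\label{s:intro}

Let $W$ be a Coxeter group with a finite set $S$ of standard generators and
length function $\ell$.  When $W$ is infinite, it is natural to count a subset
$Y \subseteq W$ by length, so we form its {\bf generating series}
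\[ F_Y(q) := \sum_{w \in Y} q^{\ell(w)}. \]
The first question about this series is whether it is a rational function.  For
$Y = W$ this is classical \cite[\S 5.12]{humphreys}.  For sets defined by
avoidance conditions, two quite different methods have been successful.

The first method uses finite automata.  Call $Y$ {\bf regular} if the reduced
words of its elements form a regular language.  Brink and Howlett
\cite{brink-howlett} proved that $W$ itself is regular, and Nadeau constructed
an automaton for the elements whose reduced words contain no long braid.

\begin{theorem}{\cite{nadeau}}
In every Coxeter group, the set of fully commutative elements is regular and
its generating series is rational.
\end{theorem}

The second method uses convex geometry.  Crites \cite{crites} extended
permutation pattern avoidance to the affine symmetric group $\widetilde{S}_n$,
and Jones described the elements that contain a pattern as the lattice points in
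a union of polyhedra.

\begin{theorem}{\cite{jones}}\label{t:jones}
For every permutation $p$ and every $n \geq 2$, the $p$-avoiding elements of
$\widetilde{S}_n$ have a rational generating series.
\end{theorem}

Jones reports that he first tried to adapt the Brink--Howlett automaton, without
success.  On the other hand, his polyhedra depend on a translation lattice of
finite index, which most Coxeter groups do not have.  So neither method applies
to patterns in a general Coxeter group.

Such patterns were introduced by Billey and Postnikov \cite{billey-postnikov}
and by Billey and Braden \cite{billey-braden} to study the singularities of
Schubert varieties.  A subgroup $U \leq W$ generated by reflections is a Coxeter
group with a canonical set of generators \cite{dyer}.  Each $w \in W$ has a
{\bf flattening} $\fl_U(w)$, the unique element of $U$ whose inversions are the
inversions of $w$ that lie in $U$.  A {\bf pattern} is an element $p$ of some
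Coxeter system of finite rank.  We say that $U$ is an {\bf occurrence} of $p$ in
$w$ if some isomorphism of Coxeter systems carries $\fl_U(w)$ to $p$.  One
usually restricts $U$ to a family $\cU$, such as all parabolic subgroups or all
finite reflection subgroups.  Both of these families consist of finitely many
conjugacy classes.

\begin{theorem}\label{t:patterns}
Let $W$ be any finitely generated Coxeter group, and let $\cU$ be a union of
finitely many conjugacy classes of finitely generated reflection subgroups.  For
any patterns $p_1, \ldots, p_m$, the elements of $W$ in which no $p_i$ has an
occurrence from $\cU$ have a rational generating series.  The same holds for the
elements in which each $p_i$ has a prescribed finite number of occurrences from
$\cU$.
\end{theorem}

We deduce this from a much more general statement.  Call $J \subseteq S$ {\bf
affine} if $W_J$ is an irreducible affine Coxeter group and $|J| \geq 3$.  A
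subset of such a $W_J$ is {\bf semilinear} if it is definable in Presburger
arithmetic using the coordinates of the translation lattice.

\begin{theorem}\label{t:main}
Let $\phi(x_0, x_1)$ be a first-order formula whose variables range over $W$ and
whose atomic formulas have the form $x^{-1} y \in Y$, where each $Y$ is regular
or is a semilinear subset of some affine $W_J$.  Let
$Z = \{ w \in W : \phi(1, w) \}$.
\begin{enumerate}
\item The series $F_Z(q)$ is rational.
\item If $S$ has no affine subset, then $Z$ is regular.
\item For each fixed $W$, there is an algorithm that computes $F_Z(q)$ from $\phi$.
\end{enumerate}
\end{theorem}

These formulas can quantify over the chambers and walls of the Coxeter complex,
and can say on which side of a wall a chamber lies.  They can also express
products of sets, reduced factorizations, and the weak order.  In particular,
the elementary theory of the weak order on $W$ is decidable
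(Corollary~\ref{c:weak}).  Theorem~\ref{t:main} contains Theorem~\ref{t:jones}
for $n \geq 3$, as well as the rationality statement of Nadeau.

Two examples mark the limits of these results.  In
Proposition~\ref{p:nonregular}, we give a pattern whose avoiders in
$\widetilde{S}_3$ are not regular.  Hence no refinement of the Brink--Howlett
automaton can recognize their reduced words, which accounts for the difficulty
that Jones met.  In Proposition~\ref{p:nonrational}, we show that
Theorem~\ref{t:patterns} fails when $\cU$ is the family of all dihedral
reflection subgroups, even for a group of rank three.

The proof separates an element into its long affine segments and a bounded
remainder.  In Section~\ref{s:affine}, we show that a long affine segment
splits off as a factor of a reduced product.  This leads to a class of {\bf
tame} sets, which are semilinear along each affine segment and regular when all
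of the segments are short.  In Section~\ref{s:closure}, we prove that tameness
is preserved by first-order definitions.  In Section~\ref{s:series}, we count a
tame set with a transfer matrix whose entries are generating series of lattice
points.  Patterns are treated in Section~\ref{s:patterns}.

Besides the theorem of Brink and Howlett, we use three substantial results: the
virtual specialness of Coxeter groups due to Haglund and Wise \cite{hw-coxeter},
the grid lemma of Caprace and Przytycki \cite{caprace-marquis}, and a theorem of
Ochma\'nski \cite{ochmanski} and M\'etivier \cite{metivier} on partially
commuting words.  The lattice point counting follows the idea of \cite{jones}.
The treatment of quantifiers by automata on partially commuting words is in the
spirit of work of Madhusudan \cite{madhusudan} and of Kuske and Lohrey
\cite{kuske-lohrey}.

Several directions remain open.  Our formulas cannot multiply two variables, and
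we do not know whether they can express the interval patterns of Woo and Yong
\cite{woo-yong}.  We also make no attempt to bound the degrees of our rational
functions, or to extend Jones's classification of periodic patterns to other
groups.

\bigskip
\section{Affine structure}\label{s:affine}

\subsection{Walls and flats}

We refer to \cite{abramenko-brown,humphreys} for the standard facts recalled
here.  We call the elements of $W$ {\bf chambers} and the reflections {\bf
walls}.  Let $N(w)$ be the set of reflections $t$ with $\ell(tw) < \ell(w)$.  A
wall $t$ divides $W$ into two {\bf half-spaces} according to whether
$t \in N(w)$, and the walls separating $x$ from $y$ form the set
$\Sep(x,y) = x N(x^{-1}y) x^{-1}$.  A word $s_1 s_2 \cdots$ read from $x$
describes the {\bf gallery} $x, xs_1, xs_1s_2, \ldots$, which is a geodesic
exactly when it crosses no wall twice.  We have $\ell(uv) = \ell(u) + \ell(v)$
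if and only if $N(u^{-1}) \cap N(v) = \emptyset$.

Two walls {\bf cross} if all four intersections of their half-spaces are
nonempty.  For distinct walls, this happens exactly when their product has
finite order.  Every finite subgroup of $W$ is conjugate into a finite standard
parabolic subgroup, so we may fix a bound $C$ for the orders of the finite
subgroups.  It follows that the roots of two crossing walls, in the standard
geometric representation, have only finitely many possible inner products.

For $J \subseteq S$, let $\JW = \{ v : N(v) \cap W_J = \emptyset \}$ and
$W^J = (\JW)^{-1}$.  Each $w$ factors uniquely as $w_J v$ with $w_J \in W_J$ and
$v \in \JW$.  The lengths add, and $N(w_J) = N(w) \cap W_J$.  Let $J^\perp$
consist of the generators outside $J$ that commute with all of $J$, and put
$\hJ = J \cup J^\perp$.  Then $W_{\hJ} = W_J \times W_{J^\perp}$, each
reflection of $W_{\hJ}$ lies in one of the two factors, and
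$W_{J^\perp} \cdot \JW = \JW$.  If $J$ is affine, then every proper standard
parabolic subgroup of $W_J$ is finite.  Hence an element of $W_J$ of length at
least $C$ involves every generator in $J$.

\begin{definition}
A {\bf flat} is a pair $F = (J, R_F)$, where $J$ is affine and
$R_F = gW_{\hJ}$ is a coset.  We always take $g \in W^{\hJ}$.  The {\bf walls of
$F$} are the reflections in $A_F = g W_J g^{-1}$, and we put
\[ d_F(x,y) = |\Sep(x,y) \cap A_F|. \]
\end{definition}

Every chamber can be written uniquely as $gzv$ with $z \in W_J$ and $v \in \JW$,
and we call $z$ its {\bf $F$-coordinate}.  The identity has coordinate $1$,
since $g^{-1} \in \JW$.  If $x$ and $y$ have coordinates $z$ and $z'$, then
$d_F(x,y) = \ell(z^{-1}z')$.  Thus $d_F$ is a pseudometric, and it is additive
along geodesics.  Left multiplication permutes the flats, with
$d_{hF}(hx,hy) = d_F(x,y)$.  Every irreducible affine parabolic subgroup of rank
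at least three has the form $A_F$.

\begin{lemma}\label{l:cross}
There is a constant $K \geq C$ with the following property.  For every flat
$F = (J, gW_{\hJ})$, a wall $t \notin gW_{\hJ}g^{-1}$ crosses at most $K$ walls
of $F$.  Consequently, if such a wall separates $x$ from $x'$ and $y$ from $y'$,
where $d_F(x,x') = d_F(y,y') = 0$, then $d_F(x,y) \leq K$.
\end{lemma}
\begin{proof}
We may assume $g = 1$.  The radical of the bilinear form on the span of the
simple roots $\alpha_s$, $s \in J$, is spanned by a vector $\delta$ with all
coefficients positive.  We have $\langle \delta, \alpha_s \rangle = 0$ for
$s \in \hJ$ and $\langle \delta, \alpha_s \rangle < 0$ otherwise.  The positive
root $\beta$ of $t$ is not supported on $\hJ$, so
$\langle \delta, \beta \rangle \neq 0$.

The roots of $W_J$ fall into finitely many classes modulo $\R\delta$, and
$\alpha \mapsto \langle \alpha, \beta \rangle$ is injective on each class.  Since
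crossing walls have only finitely many inner products, the number of walls of
$F$ that cross $t$ is bounded independently of $t$.

For the last statement, a wall of $F$ that separates $x$ from $y$ separates
$\{x,x'\}$ from $\{y,y'\}$.  These four chambers show that it crosses $t$.
\end{proof}

We fix $C$ and $K$ for the rest of the paper, and put $M = K + C$.

\begin{lemma}\label{l:flats}
Let $J$ and $J'$ be affine.
\begin{enumerate}
\item[(a)] If $g \in W^{\hJ}$, $z \in W_J$, $v \in \JW$ and $\ell(z) > K$, then
$\ell(gzv) = \ell(g) + \ell(z) + \ell(v)$.
\item[(b)] Distinct flats have at most $C$ walls in common.
\item[(c)] If $y$ lies on a geodesic from $x$ to $x'$, and both $d_F(x,y)$ and
$d_F(y,x')$ exceed $K$, then $y \in R_F$.
\item[(d)] If $J \neq J'$, and both $\ell(w_J)$ and $\ell(w_{J'})$ exceed $M$,
then $J' \subseteq J^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $t \in N(g^{-1}) \cap N(zv)$.  Then $t \notin W_{\hJ}$, so
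$t \notin N(z)$.  Hence $t$ separates $1$ from $g^{-1}$ and $z$ from $zv$.
Lemma~\ref{l:cross}, applied to the flat $(J, W_{\hJ})$, gives $\ell(z) \leq K$,
a contradiction.

(b) After a translation, the flats are $F = (J, W_{\hJ})$ and
$F' = (J', hW_{\hJ'})$ with $h \in W^{\hJ'}$.  Suppose that $A_F \cap A_{F'}$ is
infinite.  Then $hzh^{-1} \in W_J$ for some $z \in W_{J'}$ with $\ell(z) > K$.
This product is reduced by (a), so $h$ and $z$ lie in $W_J$.  As $z$ involves
all of $J'$, we get $J' \subseteq J$ and hence $J' = J$.  Then
$h \in W_J \cap W^{\hJ} = \{1\}$, so $F = F'$.

(c) Write $F = (J, gW_{\hJ})$ and $y = y_0 u$, with $y_0 \in R_F$ and
$u \in {}^{\hJ}W$.  Suppose $u \neq 1$, and choose $t \in \Sep(y_0, y)$.  Then
$t \notin gW_{\hJ}g^{-1}$, so $t$ separates $y$ from all of $R_F$.  The geodesic
crosses $t$ at most once, so one of its ends, say $x$, is on the same side as
$y$.  Let $x_0 \in R_F$ have the same $F$-coordinate as $x$.  Then $t$ separates
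$x$ from $x_0$ and $y$ from $y_0$, so $d_F(x,y) \leq K$ by Lemma~\ref{l:cross}.

(d) By (b), each of the sets $N(w_J) \setminus W_{J'}$ and
$N(w_{J'}) \setminus W_J$ has more than $K$ elements.  The chambers $1$, $w_J$,
$w_{J'}$ and $w$ show that every wall in the first set crosses every wall in the
second.  By Lemma~\ref{l:cross}, the second set lies in $W_{\hJ}$, and hence in
$W_{J^\perp}$.  So $W_{J' \cap J^\perp}$ has more than $C$ elements.  It is
therefore infinite, and $J' \subseteq J^\perp$.
\end{proof}

\begin{definition}
An element $w$ is {\bf $B$-bounded} if $d_F(1,w) \leq B$ for every flat $F$.  A
reduced word is {\bf $B$-thin} if there is no affine $J$ for which it has a
factor, with all letters in $\hJ$, containing more than $B$ letters from $J$.
\end{definition}

If $x$ and $y$ are $B$-bounded, then $x^{-1}y$ is $2B$-bounded.  The $B$-thin
words form a regular language by \cite{brink-howlett}, and every factor of a
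$B$-thin word is $B$-thin.

\begin{lemma}\label{l:thin}
Every reduced word for a $B$-bounded element is $B$-thin.  An element with a
$B$-thin word is $(B+2K+2)$-bounded.
\end{lemma}
\begin{proof}
A factor with letters in $\hJ$ describes a gallery inside a single $R_F$, and
its letters from $J$ are the ones that cross walls of $F$.  This proves the
first statement.  Conversely, consider a geodesic from $1$ to $w$ and a flat $F$
with $d = d_F(1,w) > 2K+2$.  The chambers $y$ on it with $K < d_F(1,y) < d-K$
are consecutive, and they lie in $R_F$ by Lemma~\ref{l:flats}(c).  They give a
factor with letters in $\hJ$ that has $d - 2K - 2$ letters from $J$.
\end{proof}

\subsection{Tame sets}

Let $J$ be affine.  Choosing coset representatives for the translation lattice
identifies $W_J$ with finitely many copies of $\Z^r$, where $r = |J|-1$.  A
subset of $W_J^k$ is {\bf semilinear} if its intersection with each copy of
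$\Z^{rk}$ is first-order definable in $(\Z, +, \leq)$.  We use three standard
facts; see \cite{woods} for Presburger sets and their generating functions.
\begin{enumerate}
\item[(P1)] Semilinear sets are closed under Boolean operations and projections.
The graphs of multiplication and inversion are semilinear.
\item[(P2)] The image in $W_J$ of a regular language over $J$ is semilinear.
Indeed, once an automaton also keeps track of the coset, each transition adds a
fixed lattice vector, and Parikh's theorem \cite{parikh} applies.
\item[(P3)] A semilinear subset of $W_J$ has a rational generating series.
Indeed, on each copy of $\Z^r$ the length is a sum of absolute values of
integral affine functions, so the graph of $\ell$ over the subset is a
Presburger set.
\end{enumerate}

\begin{definition}
A set $Y \subseteq W$ is {\bf tame} if it has the following two properties.
\begin{enumerate}
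\item[(T1)] For each affine $J$, there is a partition of $W_J$ into finitely
many semilinear sets such that
\[ gzv \in Y \iff gz'v \in Y \]
whenever $g \in W^{\hJ}$, $v \in \JW$, and $z, z'$ lie in the same part.
\item[(T2)] For each $B$, there is a finite automaton that decides whether
$w \in Y$ when it is given any reduced word for a $B$-bounded element $w$.
\end{enumerate}
\end{definition}

The automaton in (T2) may behave arbitrarily on other inputs.

\begin{proposition}\label{p:basic}
Regular sets are tame, and so are the semilinear subsets of any affine $W_I$.
If $S$ has no affine subset, then every tame set is regular.
\end{proposition}
\begin{proof}
In each partition below, the elements of length at most $K$ form singletons.

If $Y$ is regular, then (T2) is clear.  Let $\eta$ be the map from words to the
finite syntactic monoid of the language of reduced words of $Y$.  Two reduced
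words for the same element have the same image, because exchanging them inside a
longer word affects neither its product nor whether it is reduced.  Partition
the remaining elements of $W_J$ by this image.  The parts are semilinear by
(P2), and (T1) follows from Lemma~\ref{l:flats}(a).

If $Y \subseteq W_I$ is semilinear, then it has only finitely many $B$-bounded
elements, which gives (T2).  Suppose that $gzv \in Y$ as in (T1), with
$\ell(z) > K$.  By Lemma~\ref{l:flats}(a), all three factors lie in $W_I$, so
$J = I$ and $g = v = 1$.  Hence it suffices to partition the remaining elements
of $W_J$ by their membership in $Y$.

If there are no flats, then every element is $0$-bounded, so the last statement
follows from (T2) and the regularity of $W$.
\end{proof}

\begin{example}\label{e:descent}
Finite sets are regular.  So is $H_s = \{ w : \ell(sw) > \ell(w) \}$ for
$s \in S$, since a reduced word represents an element of $H_s$ exactly when it
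remains reduced after we prepend $s$.  The half-spaces of $W$ are the translates
$gH_s$.
\end{example}

\bigskip
\section{First-order definitions}\label{s:closure}

In this section, a {\bf formula} is built from atomic formulas $x^{-1}y \in Y$,
with $Y$ tame, using Boolean connectives and quantifiers over $W$.  Equality is
the case $Y = \{1\}$.  The truth of a formula does not change when all of its
arguments are multiplied on the left by the same element.  We will show that the
set defined by a formula inherits (T1) and (T2).

\subsection{Formulas along a flat}

The first property passes through quantifiers by an argument of the
Feferman--Vaught type.

\begin{proposition}\label{p:along}
Let $\phi(x_0, \ldots, x_k)$ be a formula and let $J$ be affine.  There is a
partition of $W_J^{k+1}$ into finitely many semilinear sets such that, for all
$v_0, \ldots, v_k \in \JW$, the truth of $\phi(z_0v_0, \ldots, z_kv_k)$ depends
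only on the $v_i$ and on the part containing $(z_0, \ldots, z_k)$.
\end{proposition}
\begin{proof}
We argue by induction on $\phi$.  For the atomic formula $x_i^{-1}x_j \in Y$,
write $v_i = cu$ with $c \in W_{J^\perp}$ and $u \in {}^{\hJ}W$.  Then
\[ (z_iv_i)^{-1}(z_jv_j) = u^{-1} \, (z_i^{-1}z_j) \, (c^{-1}v_j), \]
where $u^{-1} \in W^{\hJ}$ and $c^{-1}v_j \in \JW$.  So we can classify tuples
by the part of the partition in (T1) that contains $z_i^{-1}z_j$.  For Boolean
connectives, take common refinements.

Suppose $\phi$ is $\exists y \, \psi(x_0, \ldots, x_k, y)$.  Classify
$(z_0, \ldots, z_k)$ by the set of parts for $\psi$ that contain
$(z_0, \ldots, z_k, z)$ for some $z$.  This partition is semilinear by (P1).  If
$zv$ is a witness for one tuple, then $z'v$ is a witness for any equivalent
tuple, for a suitable $z' \in W_J$.
\end{proof}

\subsection{A right-angled encoding}

For the second property, we need an automaton to follow several chambers at
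once.  This is possible in a right-angled Artin group, so we first recall some
standard facts about these groups; see \cite{hw-special,wise}.

Let $G$ be a finitely generated right-angled Artin group, and let $\Sigma$
consist of its standard generators and their inverses.  Two letters are {\bf
independent} if they come from distinct commuting generators.  The reduced words
over $\Sigma$ form a regular language, and any two reduced words for the same
element are related by {\bf swaps} of adjacent independent letters.

The Cayley graph of $G$ is the $1$-skeleton of a CAT(0) cube complex.  Edges
that cross the same hyperplane in the same direction have the same {\bf label}
in $\Sigma$, and crossing hyperplanes have independent labels.  A swap in a
reduced word changes only the order in which two crossing hyperplanes are met.
Write $H \prec H'$ if the hyperplane $H$ separates $1$ from the hyperplane $H'$.
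The set $\cH(g)$ of hyperplanes separating $1$ from $g$ is an order ideal, any
two of its members are comparable or cross, and the geodesics from $1$ to $g$
correspond to its linear extensions.

\begin{theorem}{\cite{niblo-reeves,hw-coxeter,hw-special}}\label{t:special}
There are a subgroup $\Gamma \leq W$ of finite index, a finitely generated
right-angled Artin group $G$, and an isometric embedding $\iota$ of the Cayley
graph of $W$ into that of $G$, with $\iota(1) = 1$, such that:
\begin{enumerate}
\item[(a)] The label of the edge from $\iota(w)$ to $\iota(ws)$ depends only on
$s$ and the coset $\Gamma w$.
\item[(b)] Two edges cross the same wall if and only if their images cross the
same hyperplane.  Two walls cross if and only if their hyperplanes do.
\end{enumerate}
\end{theorem}

Let us explain how this statement is read off from the references.  Niblo and
Reeves embed the Cayley graph of $W$, isometrically and equivariantly, in a
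CAT(0) cube complex $X$ whose hyperplanes are the walls, with the same crossing
relation.  By \cite{hw-coxeter}, some torsion-free subgroup $\Gamma$ of finite
index has a special quotient $\Gamma \backslash X$.  This quotient has finitely
many hyperplanes.  So by \cite{hw-special}, after passing to a further subgroup
of finite index if necessary, it has a local isometry to the Salvetti complex of
some $G$.  The lift to universal covers embeds $X$ as a convex subcomplex, and
$\iota$ is its restriction.

By (a), a word over $S$ read from a coset $\kappa \in \Gamma \backslash W$ has a
{\bf label word} over $\Sigma$, which a finite automaton can produce letter by
letter.  Since $\iota$ is injective, a gallery is determined by its first
chamber and its label word.

We will use two more results.  The first is the part that we need of the grid
lemma of Caprace and Przytycki.

\begin{theorem}{\cite[Lemma 2.8]{caprace-marquis}}\label{t:grid}
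There is a constant $m$, depending only on $W$, with the following property.
Let $t_0, \ldots, t_k$ and $t'_0, \ldots, t'_k$ be the walls of two strictly
nested sequences of half-spaces, where $k > 2m$, and suppose that every $t_i$
crosses every $t'_j$.  Then either all of these walls lie in one irreducible
affine parabolic subgroup of rank at least three, or $t_m$ commutes with $t'_m$.
\end{theorem}

A word over $\Sigma$ is {\bf connected} if its set of letters cannot be split
into two nonempty, mutually independent sets.  A nonempty word $v$ is an {\bf
iterative factor} of a language $L$ if $uv^*u' \subseteq L$ for some words $u$
and $u'$.  The {\bf closure} of $L$ is the set of words obtained from $L$ by
swaps.

\begin{theorem}{\cite{ochmanski,metivier}}\label{t:traces}
If $L$ is regular and every iterative factor of $L$ is connected, then the
closure of $L$ is regular.
\end{theorem}

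Fix a total order on $\Sigma$.

\begin{definition}
Let $s_1 \cdots s_n$ have label word $a_1 \cdots a_n$ when read from $\kappa$.
We say that it is {\bf $(\kappa,B)$-sorted} if it is reduced and $B$-thin, and
there are no positions $i < j$ such that $a_j < a_i$ and $s_j$ commutes with
each of $s_i, \ldots, s_{j-1}$.
\end{definition}

The $(\kappa,B)$-sorted words form a regular language that is closed under
taking prefixes.  Every $B$-bounded element has one, namely the reduced word
whose label word is lexicographically least.  Indeed, given positions $i < j$ as
above, we could move $s_j$ to position $i$.  It would cross the same wall in the
same direction, so it would keep its label and the label word would decrease.

The next lemma is the step where we use boundedness.  Its last paragraph follows
Ochma\'nski's argument for lexicographic normal forms.

\begin{lemma}\label{l:transfer}
Let $L$ be the set of label words of some regular language of
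$(\kappa,B)$-sorted words.  Then the closure of $L$ is regular.
\end{lemma}
\begin{proof}
The language $L$ is regular, so by Theorem~\ref{t:traces} it suffices to show
that each iterative factor $v$ is connected.  Suppose $uv^*u' \subseteq L$, and
fix a chamber in $\kappa$.  The galleries from this chamber labeled $uv^n$ are
initial segments of a single infinite gallery $\rho$, and each is described by a
sorted word.  Hence $\rho$ is a geodesic, and by Lemma~\ref{l:thin} it crosses
at most $B+2K+2$ walls of any flat.

Two of the chambers reached after the words $uv^n$ lie in the same coset of
$\Gamma$.  Call the earlier one $x$ and the later one $\gamma x$, where
$\gamma \in \Gamma$, and let $\rho'$ be the part of $\rho$ starting at $x$.  By
Theorem~\ref{t:special}(a), the element $\gamma$ translates $\rho'$ into itself
and preserves its labels.

Suppose that the letters of $v$ split into nonempty, mutually independent sets
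$\Sigma_1$ and $\Sigma_2$.  Let $t$ and $t'$ be any walls crossed by $\rho'$
with labels in $\Sigma_1$ and $\Sigma_2$, respectively.  The walls
$t_i = \gamma^i t \gamma^{-i}$ for $i \geq 0$ are met in succession by $\rho'$.
They have the same label, so no two of them cross, and therefore they bound a
strictly nested sequence of half-spaces.  The same holds for the walls
$t'_j = \gamma^j t' \gamma^{-j}$.  Moreover, every $t_i$ crosses every $t'_j$ by
Theorem~\ref{t:special}(b), since swaps can reverse the order in which their
hyperplanes are met.  Apply Theorem~\ref{t:grid} with $k$ large.  The first
alternative is impossible because $\rho$ crosses boundedly many walls of each
flat.  So $t_m$ commutes with $t'_m$, and hence $t$ commutes with $t'$.

Now choose a position $i$ on $\rho'$ carrying the largest letter of $v$.  Say
that this letter lies in $\Sigma_1$, and let $j > i$ be the next position whose
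label lies in $\Sigma_2$.  The wall at position $j$ commutes with the walls at
positions $i, \ldots, j-1$.  Consecutive walls of a gallery commute exactly when
the corresponding generators do.  Moving position $j$ to the left one step at a
time, we find that $s_j$ commutes with $s_{j-1}, \ldots, s_i$.  Since
$a_j < a_i$, this contradicts the fact that the word is sorted.
\end{proof}

We now encode a tuple $(g_1, \ldots, g_k) \in G^k$ as a single word.  List the
hyperplanes in $\cH(g_1) \cup \cdots \cup \cH(g_k)$ in any order that extends
$\prec$.  For each hyperplane $H$, record the letter $(a, I)$, where $a$ is the
label of $H$ when it is crossed away from $1$, and $I = \{ i : H \in \cH(g_i) \}$.
We call the resulting word $e$ a {\bf code} for the tuple, and we say that the
letter $(a,I)$ {\bf contains} the members of $I$.

Put $g_0 = 1$, so that no letter contains $0$.  For $0 \leq i, j \leq k$, let
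$e_{ij}$ be the word formed by the labels of the letters that contain $i$ but
not $j$.  If $L$ is a regular language over $\Sigma$, then
$e_{ij}^{-1}e_{ji} \in L$ is a regular condition on $e$.  This is because an
automaton can compute the images of $e_{ij}^{-1}$ and $e_{ji}$ in the syntactic
monoid of $L$.

\begin{lemma}\label{l:codes}
Codes have the following properties.
\begin{enumerate}
\item[(a)] If $e$ is a code for $(g_1, \ldots, g_k)$, then $e_{ij}^{-1}e_{ji}$
is a reduced word for $g_i^{-1}g_j$.
\item[(b)] The codes for all $k$-tuples form a regular language.
\item[(c)] Erasing the index $k+1$, together with the letters that contain no
other index, maps the codes for $(g_1, \ldots, g_{k+1})$ onto the codes for
$(g_1, \ldots, g_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider two conditions on a word $e$, each imposed for all $i$ and $j$:
\begin{enumerate}
\item[(1)] Whenever a letter containing exactly one of $i, j$ precedes a letter
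containing both, their labels are independent.
\item[(2)] The word $e_{ij}^{-1}e_{ji}$ is reduced.
\end{enumerate}
Both conditions are regular.  For $i, j \geq 1$, condition (1) allows us to
rearrange $e_{i0}$ and $e_{j0}$ by swaps into $c\,e_{ij}$ and $c\,e_{ji}$, where
$c$ is formed from the letters containing both indices.

Let $e$ be a code.  Then $e_{i0}$ is a reduced word for $g_i$.  If
$H \in \cH(g_i) \setminus \cH(g_j)$ is listed before
$H' \in \cH(g_i) \cap \cH(g_j)$, then $H$ and $H'$ are incomparable and so they
cross.  This gives (1).  Hence $e_{ij}^{-1}e_{ji}$ represents $g_i^{-1}g_j$.  Its
length is the number of hyperplanes separating $g_i$ from $g_j$, which proves
(a) and (2).

Conversely, let $e$ satisfy (1) and (2), and let $g_i$ be the element with
reduced word $e_{i0}$.  This word matches the letters containing $i$ with the
hyperplanes in $\cH(g_i)$.  The rearrangement above shows that a letter
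containing both $i$ and $j$ is matched with the same hyperplane by each.  By
(2), the remaining hyperplanes of $\cH(g_i)$ and $\cH(g_j)$ are all distinct.
So the letters list the union of the $\cH(g_i)$ without repetition, and with the
correct sets $I$.  Each $\cH(g_i)$ is an order ideal listed in the order of a
geodesic, so the whole list extends $\prec$.  Thus $e$ is a code, proving (b).

Part (c) holds because every linear extension of an order ideal is the
restriction of a linear extension of the whole poset.
\end{proof}

\subsection{Formulas on bounded elements}

We can now combine the two points of view.  Proposition~\ref{p:along} will show
that a bounded tuple never needs an unbounded witness.

\begin{proposition}\label{p:bounded}
For every formula $\phi(x_0, \ldots, x_k)$ and every $B$, there is a finite
automaton that decides $\phi(1, w_1, \ldots, w_k)$ when it is given any code for
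$(\iota(w_1), \ldots, \iota(w_k))$, provided that all of the $w_i$ are
$B$-bounded.
\end{proposition}
\begin{proof}
We argue by induction on $\phi$, for all $B$ at once, and put $w_0 = 1$.
Boolean connectives cause no difficulty.

Consider the atomic formula $x_i^{-1}x_j \in Y$.  For each coset $\kappa$, apply
Lemma~\ref{l:transfer} to the $(\Gamma,B)$-sorted words whose product lies in
$\kappa$.  The word $e_{i0}$ belongs to the resulting closure if and only if
$w_i \in \kappa$.  So an automaton can determine the coset
$\kappa = \Gamma w_i$.  Next, apply Lemma~\ref{l:transfer} to the
$(\kappa,2B)$-sorted words that are accepted by the automaton in (T2) for $Y$
and the bound $2B$.  By Lemma~\ref{l:codes}(a), the word $e_{ij}^{-1}e_{ji}$
belongs to this closure if and only if one of these sorted words leads from
$w_i$ to $w_j$.  Since $w_i^{-1}w_j$ is $2B$-bounded, that happens exactly when
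$w_i^{-1}w_j \in Y$.

Now suppose $\phi$ is $\exists y \, \psi(x_0, \ldots, x_k, y)$, and take the
partitions for $\psi$ given by Proposition~\ref{p:along}.  There are finitely
many affine sets $J$, finitely many parts, and finitely many tuples
$(z_1, \ldots, z_k)$ in $W_J^k$ with all lengths at most $B$.  Hence we can
choose $B' \geq \max(B,K)$ with the following property.  For every such tuple
and every $z \in W_J$, there is $z' \in W_J$ with $\ell(z') \leq B'$ such that
$(1, z_1, \ldots, z_k, z)$ and $(1, z_1, \ldots, z_k, z')$ lie in the same part.

We claim that a shortest witness $y$ for $\phi(1, w_1, \ldots, w_k)$ is
$B'$-bounded.  Otherwise $d_F(1,y) > B'$ for some flat $F = (J, gW_{\hJ})$.
Write $w_i = gz_iv_i$ and $y = gzv$ in $F$-coordinates, so that
$\ell(z_i) \leq B$ and $\ell(z) > B'$, and choose $z'$ as above.  After
multiplying all arguments by $g^{-1}$, Proposition~\ref{p:along} shows that
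$gz'v$ is also a witness.  By Lemma~\ref{l:flats}(a),
\[ \ell(gz'v) \leq \ell(g) + \ell(z') + \ell(v)
   < \ell(g) + \ell(z) + \ell(v) = \ell(y), \]
a contradiction.

Let $Z$ be the set of elements having a $(\Gamma,B')$-sorted word.  It contains
every $B'$-bounded element, and by Lemma~\ref{l:thin} all of its elements are
$B''$-bounded, where $B'' = B'+2K+2$.  By Lemma~\ref{l:transfer}, the reduced
words for the elements of $\iota(Z)$ form a regular language.  Using
Lemma~\ref{l:codes}(b), we obtain a regular language consisting of the codes for
$(k+1)$-tuples whose last entry lies in $\iota(Z)$ and which are accepted by the
automaton for $\psi$ and the bound $B''$.  Erasing the index $k+1$ produces
another regular language.  By Lemma~\ref{l:codes}(c), it contains a code for
$(\iota(w_1), \ldots, \iota(w_k))$ if and only if there is a witness in $Z$.  By
the claim, this is equivalent to $\phi(1, w_1, \ldots, w_k)$.
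\end{proof}

\begin{theorem}\label{t:closure}
For every formula $\phi(x_0,x_1)$, the set $\{ w : \phi(1,w) \}$ is tame.
\end{theorem}
\begin{proof}
We have $\phi(1, gzv)$ if and only if $\phi(g^{-1}, zv)$.  When $g \in W^{\hJ}$
and $v \in \JW$, Proposition~\ref{p:along} shows that this depends only on $g$,
$v$, and the part containing $(1,z)$.  This gives (T1).  When $k = 1$, the label
word of any reduced word for $w$ is a code for $\iota(w)$, so
Proposition~\ref{p:bounded} gives (T2).
\end{proof}

\begin{corollary}\label{c:algebra}
The tame sets form a Boolean algebra that contains all half-spaces and is closed
under inverses and products.
\end{corollary}
\begin{proof}
The sets $Y^{-1}$ and $YY'$ are defined by the formulas $x_1^{-1}x_0 \in Y$ and
$\exists y \, (x_0^{-1}y \in Y \text{ and } y^{-1}x_1 \in Y')$.  By
Example~\ref{e:descent}, each half-space is a product $\{g\} H_s$ of regular
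sets.
\end{proof}

\bigskip
\section{Generating series}\label{s:series}

To count a tame set, we factor each element so that every long affine segment
becomes a single letter.  A {\bf small letter} is a generator.  A {\bf large
letter of type $J$} is an element of an affine $W_J$ whose length exceeds $M$.
It involves every generator in $J$, so its type is well defined.

Say that $J$ is {\bf long} for $w$ if $\ell(w_J) > M$.  Fix total orders on $S$
and on its affine subsets.  The {\bf first letter} of $w \neq 1$ is $w_J$ for the
least long $J$ if there is one, and otherwise it is the least left descent of
$w$.  Repeatedly removing the first letter produces the {\bf normal form}
$w = y_1 \cdots y_n$, in which the lengths add.

The {\bf state} of $w$ consists of its set of left descents and its set of long
$J$.  Note that $J$ is long for $w$ exactly when $N(u) \subseteq N(w)$ for some
$u \in W_J$ of length $M+1$.  Hence the elements with a given state form a
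Boolean combination of finitely many half-spaces, which is tame by
Corollary~\ref{c:algebra}.

For a sequence of letters $y_1, \ldots, y_n$, put $v_i = y_i \cdots y_n$ and
$v_{n+1} = 1$.  The sequence is a normal form if and only if one of the following
holds for each $i$:
\begin{enumerate}
\item[(N1)] The letter $y_i$ is small, nothing is long for $v_i$, and $y_i$ is
the least left descent of $v_i$.
\item[(N2)] The letter $y_i$ is large of type $J$, the least long set for $v_i$
is $J$, and $v_{i+1}$ has no left descent in $J$.
\end{enumerate}
These conditions involve only the small letters, the types of the large letters,
and the states of the $v_i$.

The partial products $x_i = y_1 \cdots y_i$ of a normal form lie on a geodesic.
We say that the $i$th {\bf step} crosses the walls in $\Sep(x_{i-1}, x_i)$.  If
$y_i$ is large of type $J$, then this step {\bf belongs} to the flat
$(J, x_{i-1}W_{\hJ})$.

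\begin{lemma}\label{l:steps}
Let $F$ be a flat.  In any normal form, at most one step belongs to $F$, and the
other steps together cross at most $2M$ walls of $F$.
\end{lemma}
\begin{proof}
Let $F$ have type $J$, and let the product be $w$.  A step that does not belong
to $F$ crosses at most $C$ walls of $F$, by Lemma~\ref{l:flats}(b).  If step $i$
belongs to $F$, then $x_i \in R_F$ and $v_{i+1} \in \JW$, so no later step
crosses a wall of $F$.  This proves the first statement.

Let $i$ be the first index with $d_F(1,x_i) > K$.  If there is no such index, or
if step $i$ belongs to $F$, then we are done.  Otherwise
$d_F(1,x_i) \leq K + C = M$, so we may assume that $d_F(x_i,w) > M$.  Then
$x_i \in R_F$ by Lemma~\ref{l:flats}(c), and $J$ is long for $v_{i+1}$.  So the
next letter is large, of some type $J'$.  If $J' = J$, then this step belongs to
$F$.  If not, then $J' \subseteq J^\perp$ by Lemma~\ref{l:flats}(d), so the step
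crosses no wall of $F$ and ends in $R_F$.  Repeating this argument, we reach the
step that belongs to $F$ before crossing another wall of $F$.
\end{proof}

\begin{theorem}\label{t:rational}
Every tame set has a rational generating series.
\end{theorem}
\begin{proof}
Let $Y$ be tame.  For each affine $J$, choose a finite semilinear partition of
$W_J$ that satisfies (T1) for $Y$ and for each of the sets of elements with a
given state.  Call two large letters $z, z'$ of type $J$ {\bf equivalent} if
$z_0z$ and $z_0z'$ lie in the same part for every $z_0 \in W_J$ with
$\ell(z_0) \leq 2M$.  There are finitely many equivalence classes, and each is
semilinear.

We claim that if we replace a large letter $y_m = z$ of a normal form by an
equivalent letter $z'$, then the result is a normal form whose product lies in
$Y$ if and only if the original product does.  Let $z$ have type $J$.  For
$i \leq m$, write
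\[ y_i \cdots y_{m-1} = g z_0 c, \qquad
   g \in W^{\hJ}, \quad z_0 \in W_J, \quad c \in W_{J^\perp}. \]
Then $\ell(z_0)$ counts the walls crossed by steps $i, \ldots, m-1$ in the flat
to which step $m$ belongs.  So $\ell(z_0) \leq 2M$ by Lemma~\ref{l:steps}.  The
replacement changes
\[ v_i = g \, (z_0 z) \, (c v_{m+1}) \qquad \text{into} \qquad
   g \, (z_0 z') \, (c v_{m+1}), \]
and $cv_{m+1} \in \JW$.  By (T1), this affects neither the state of $v_i$ nor
its membership in $Y$.  The $v_i$ with $i > m$ do not change at all.  Hence (N1)
and (N2) are preserved, and the claim follows.

Let $\Omega$ be the finite alphabet consisting of $S$ and one representative
from each class of large letters.  Give each generator the weight $q$, and give
each representative the generating series of its class, which is rational by
(P3).  Let $L$ be the set of normal forms over $\Omega$ with product in $Y$.  By
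the claim, $F_Y(q)$ is the sum over $L$ of the products of the weights.

It remains to show that $L$ is regular.  By Lemma~\ref{l:steps}, the products of
its words are $B$-bounded, where $B$ is $2M$ plus the largest length of a letter
in $\Omega$.  Fix a reduced word for each letter, so that a word over $\Omega$
expands into a word over $S$.  The words whose expansions are reduced and
$B$-thin form a regular language containing $L$.  For such a word, every $v_i$
is $(B+2K+2)$-bounded by Lemma~\ref{l:thin}, and the expansion of
$y_i \cdots y_n$ is a reduced word for it.  By (T2), the state of $v_i$ and its
membership in $Y$ are therefore determined by the image of $y_i \cdots y_n$ in a
fixed finite monoid.  An automaton reading from right to left can keep track of
this image, check (N1) or (N2) at each position, and finally test whether
$v_1 \in Y$.  So $L$ is regular.

Take a deterministic automaton for $L$, and let $T(q)$ be its transfer matrix
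with the weights above.  The entries of $T(q)$ are rational functions with no
constant term, and $F_Y(q)$ is a sum of entries of $(I - T(q))^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The set $Z$ is tame by Proposition~\ref{p:basic} and Theorem~\ref{t:closure}.
So (1) follows from Theorem~\ref{t:rational}, and (2) follows from
Proposition~\ref{p:basic}.

For (3), the sets in the atomic formulas are specified by automata or by
Presburger formulas.  Once $W$ is fixed, we may regard the constants $C$ and $K$,
the Brink--Howlett automaton, and the labeled coset graph from
Theorem~\ref{t:special} as finite data built into the algorithm.  Every other
step is a computation in Presburger arithmetic, a construction on finite
automata, or a matrix inversion.  All of these are effective, including the
construction in Theorem~\ref{t:traces}.
\end{proof}

\begin{corollary}\label{c:weak}
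The first-order theory of the weak order on any finitely generated Coxeter group
is decidable, and every subset definable in it has a rational generating series.
\end{corollary}
\begin{proof}
We have $x \leq y$ in the right weak order if and only if every half-space
$gH_s$ containing $x$ also contains $1$ or $y$.  This is a formula in $x$, $y$
and the base point $x_0 = 1$, so Theorem~\ref{t:main} applies.  A sentence
defines either $W$ or the empty set, and the series tells us which.
\end{proof}

\bigskip
\section{Patterns}\label{s:patterns}

The walls of a reflection subgroup $U$ cut $W$ into regions, which $U$ permutes
simply transitively \cite{dyer}.  The canonical generators of $U$ are the walls
bounding the region $D_U$ that contains $1$, and $\fl_U(w) = u$ if and only if
$w \in uD_U$.  If $U$ is finitely generated, then $D_U$ is an intersection of
finitely many half-spaces, so it is tame.

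\begin{proof}[Proof of Theorem~\ref{t:patterns}]
Fix a representative $U_0$ of one of the conjugacy classes in $\cU$, and put
$D = D_{U_0}$.  The regions of a conjugate $U = gU_0g^{-1}$ are the sets $guD$
for $u \in U_0$.  After multiplying $g$ on the right by an element of $U_0$, we
may assume that $1 \in gD$.  Then $D_U = gD$, and conjugation by $g$ is an
isomorphism of Coxeter systems from $U_0$ to $U$.  Moreover,
$\fl_U(w) = gug^{-1}$ if and only if $w \in guD$.

Only finitely many $u \in U_0$ are carried to a given pattern $p$ by an
isomorphism of Coxeter systems.  The elements in which some conjugate of $U_0$
is an occurrence of $p$ therefore form a finite union of products
\[ D^{-1} u D. \]
These are tame by Corollary~\ref{c:algebra}.  So the elements avoiding
$p_1, \ldots, p_m$ form a tame set, and Theorem~\ref{t:rational} applies.

To count occurrences, observe that $U$ and its region $gD$ determine each other.
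The equality $gD = g'D$ is expressed by the formula
$\forall y \, (g^{-1}y \in D \Leftrightarrow g'^{-1}y \in D)$.  Hence a formula
can say that $p$ has exactly $r$ occurrences from $\cU$, and we conclude by
Theorems~\ref{t:closure} and \ref{t:rational}.
\end{proof}

By Proposition~\ref{p:basic}, all of these sets are regular when $S$ has no
affine subset.

\begin{example}
An affine permutation $w \in \widetilde{S}_n$ contains $p \in S_k$ in the sense
of Crites if there are integers $i_1 < \cdots < i_k$ such that
$w(i_1), \ldots, w(i_k)$ are in the same relative order as $p$.  For $n \geq 3$,
this condition defines a semilinear subset of $\widetilde{S}_n$, so we recover
Theorem~\ref{t:jones}.  Occurrences from the family of parabolic subgroups
correspond to positions with distinct residues modulo $n$.  In that setting, the
diagram automorphism of $S_k$ identifies $p$ with its reverse complement.
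\end{example}

\begin{example}
An element is fully commutative when it has no reduced factorization $a u b$ in
which $u$ is the longest element of a finite, noncommutative standard parabolic
subgroup of rank two.  This can be written as $a \leq au \leq w$ in the weak
order, so we recover the rationality statement of Nadeau.

Similarly, the elements covered by $w$ in Bruhat order are the products $ab$,
where $w = asb$ is a reduced factorization with $s \in S$ and $ab$ is reduced.
The last condition depends only on the images of $a$ and $b$ in the syntactic
monoid of the language of all reduced words, and the fibers of this map are
regular sets.  Two such factorizations give the same element exactly when the
letter $s$ crosses the same wall.  Hence the elements covering exactly $r$
others have a rational generating series.
\end{example}

We now show that automata alone are not enough.  The following pattern is one of
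the ``tight corners'' from \cite{jones}.

\begin{proposition}\label{p:nonregular}
Let $p = [4257361]$.  The elements of $\widetilde{S}_3$ that avoid $p$ in the
sense of Crites do not form a regular set.  Neither do the elements of
$\widetilde{S}_7$ in which $p$ has no parabolic occurrence.
\end{proposition}
\begin{proof}
For $\lambda \in \Z^n$ with coordinate sum zero, the translation
$\tau_\lambda(i) = i + n\lambda_{i \bmod n}$ has length
$\sum_{i<j} |\lambda_i - \lambda_j|$.  Let $\mathbf{u}$ and $\mathbf{v}$ be
reduced words for the translations by $(2,-1,-1)$ and $(1,1,-2)$ when $n = 3$,
and by $(4,4,4,-3,-3,-3,-3)$ and $(1,1,1,1,1,1,-6)$ when $n = 7$.  Then
$\mathbf{u}^m\mathbf{v}^{m'}$ is a reduced word for a translation $w$.  The
displacement $w(i) - i$ takes three values $h+a$, $h$ and $h-b$, where
$a = n^2m$ and $b = n^2m'$.  So the plot of $w$ lies on three parallel lines.

Suppose that $p$ occurs at positions $i_1 < \cdots < i_7$.  Every entry of $p$
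belongs to a decreasing subsequence of length three.  This forces the entries
$4, 5, 7$ onto the top line, the entries $2, 3, 6$ onto the middle line, and the
entry $1$ onto the bottom line.  Comparing the entries $5$ and $6$ gives
$i_6 - i_3 > a$, and comparing the entries $1$ and $2$ gives $i_7 - i_2 < b$.
Hence $a < b$.  By symmetry, the reverse complement of $p$ can occur only if
$a > b$.  So $\mathbf{u}^m\mathbf{v}^m$ avoids $p$ in both senses.

Now suppose that $m \geq 3$ and $m' \geq m+2$, so that $a \geq 7n$ and
$b \geq a + 4n$.  Choose $i_1, \ldots, i_7$, on the lines specified above, in
the windows of length $n$ that end at
\[ n, \quad 2n, \quad 3n, \quad 6n, \quad 7n, \quad a+4n, \quad a+5n. \]
When $n = 7$, we can choose distinct residues.  The numbers $w(i_j) - h$ lie in
the windows that end at
\[ a+n, \quad 2n, \quad a+3n, \quad a+6n, \quad 7n, \quad a+4n, \quad a-b+5n, \]
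so they form the pattern $p$.

It follows that the words $\mathbf{u}^3, \mathbf{u}^5, \mathbf{u}^7, \ldots$ are
pairwise distinguished by suffixes $\mathbf{v}^{m'}$.  By the Myhill--Nerode
theorem, the language of reduced words for the avoiders is not regular.
\end{proof}

Finally, some finiteness hypothesis on $\cU$ is necessary.  We use a result of
Currie and Rampersad \cite{currie-rampersad}: the number $c(n)$ of binary words
of length $n$ with no factor $x x^R x$, where $x$ is nonempty and $x^R$ is its
reversal, grows as $e^{\Theta(\sqrt{n})}$.

\begin{proposition}\label{p:nonrational}
Let $W = \Z_2 * \Z_2 * \Z_2$, and let $\cU$ be the family of all subgroups
generated by two distinct reflections.  The elements that avoid the patterns of
lengths $4$, $5$ and $6$ in the infinite dihedral group have a generating series
that is not rational.
\end{proposition}
\begin{proof}
Every $U \in \cU$ is infinite dihedral, and $\fl_U(w)$ has length
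$|N(w) \cap U|$.  If this number is $m \geq 7$, then passing to every second
wall gives a member of $\cU$ for which it is $\lceil m/2 \rceil$.  Hence $w$
avoids the three patterns if and only if $|N(w) \cap U| \leq 3$ for all
$U \in \cU$.

Identify $S$ with $\Z/3\Z$.  Let $s_1 \cdots s_n$ be the unique reduced word for
$w$, and let $t_1, \ldots, t_n$ be the walls that it crosses.  For $i < j < k$,
comparing reduced words shows that $t_k = t_jt_it_j$ if and only if
$s_i \cdots s_k$ is a palindrome centered at $j$.  Any three consecutive walls
of $U$ satisfy this relation.  So some $U$ has at least four walls in $N(w)$
exactly when there are $i$ and $d \geq 1$ such that $s_i \cdots s_{i+2d}$ and
$s_{i+d} \cdots s_{i+3d}$ are both palindromes.

Put $e_i = (-1)^i(s_{i+1} - s_i) \in \{1,-1\}$.  Then $s_i \cdots s_{i+2d}$ is a
palindrome if and only if $e_i \cdots e_{i+2d-1}$ is one.  So $w$ avoids the
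patterns if and only if $e_1 \cdots e_{n-1}$ has no factor $xx^Rx$, and there
are $3c(n-1)$ avoiders of each length $n \geq 1$.  These numbers grow faster
than any polynomial and more slowly than any exponential, so their series is not
rational.
\end{proof}

We close with two questions that our argument does not settle.

\begin{question}
Do the elements that avoid a fixed interval pattern, in the sense of
\cite{woo-yong}, form a tame set?
\end{question}

\begin{question}
For a formula $\phi(x_0, \ldots, x_k)$, is the multivariate series that counts
the solutions of $\phi(1, w_1, \ldots, w_k)$ by all of the lengths $\ell(w_i)$
and $\ell(w_i^{-1}w_j)$ rational?
\end{question}

\begin{thebibliography}{99}

\bibitem{abramenko-brown}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications},
Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{billey-braden}
S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials
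from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem{billey-postnikov}
S.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns
in root subsystems}, Adv. in Appl. Math. \textbf{34} (2005), 447--466.

\bibitem{brink-howlett}
B.~Brink and R.~B. Howlett, \emph{A finiteness property and an automatic
structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

\bibitem{caprace-marquis}
P.-E. Caprace and T.~Marquis, \emph{Open subgroups of locally compact Kac--Moody
groups}, Math. Z. \textbf{274} (2013), 291--313; arXiv:1108.4934.

\bibitem{crites}
A.~Crites, \emph{Enumerating pattern avoidance for affine permutations},
Electron. J. Combin. \textbf{17} (2010); arXiv:1002.1933.

\bibitem{currie-rampersad}
J.~Currie and N.~Rampersad, \emph{Binary words avoiding $xx^Rx$ and strongly
unimodal sequences}, J. Integer Seq. \textbf{18} (2015); arXiv:1508.02964.

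\bibitem{dyer}
M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135}
(1990), 57--73.

\bibitem{hw-special}
F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal.
\textbf{17} (2008), 1551--1620.

\bibitem{hw-coxeter}
F.~Haglund and D.~T. Wise, \emph{Coxeter groups are virtually special}, Adv.
Math. \textbf{224} (2010), 1890--1903.

\bibitem{humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge
University Press, 1990.

\bibitem{jones}
B.~Jones, \emph{Rational generating series for affine permutation pattern
avoidance}, arXiv:1501.03087.

\bibitem{kuske-lohrey}
D.~Kuske and M.~Lohrey, \emph{Logical aspects of Cayley-graphs: the monoid
case}, Internat. J. Algebra Comput. \textbf{16} (2006), 307--340.

\bibitem{madhusudan}
P.~Madhusudan, \emph{Model-checking trace event structures}, Proceedings of the
18th IEEE Symposium on Logic in Computer Science, 2003.

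\bibitem{metivier}
Y.~M\'etivier, \emph{On recognizable subsets of free partially commutative
monoids}, Theoret. Comput. Sci. \textbf{58} (1988), 201--208.

\bibitem{nadeau}
P.~Nadeau, \emph{On the length of fully commutative elements}, Trans. Amer.
Math. Soc. \textbf{370} (2018); arXiv:1511.08788.

\bibitem{niblo-reeves}
G.~A. Niblo and L.~D. Reeves, \emph{Coxeter groups act on CAT(0) cube
complexes}, J. Group Theory \textbf{6} (2003), 399--413.

\bibitem{ochmanski}
E.~Ochma\'nski, \emph{Regular behaviour of concurrent systems}, Bull. EATCS
\textbf{27} (1985), 56--67.

\bibitem{parikh}
R.~J. Parikh, \emph{On context-free languages}, J. Assoc. Comput. Mach.
\textbf{13} (1966), 570--581.

\bibitem{wise}
D.~T. Wise, \emph{From riches to raags: 3-manifolds, right-angled Artin groups,
and cubical geometry}, CBMS Regional Conference Series 117, American
Mathematical Society, 2012.

\bibitem{woo-yong}
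A.~Woo and A.~Yong, \emph{Governing singularities of Schubert varieties},
J. Algebra \textbf{320} (2008), 495--520.

\bibitem{woods}
K.~Woods, \emph{Presburger arithmetic, rational generating functions, and
quasi-polynomials}, J. Symb. Log. \textbf{80} (2015), 433--449.

\end{thebibliography}

\end{document}
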